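\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\cG{{\mathcal G}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A universal profile]{A universal profile for the logarithmic heat equation: growth vs. decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\d_tu=\Delta u+u\ln|u|$ on $\R^d$, $d\ge1$, whose solutions may grow or decay like a double exponential. We show that every nontrivial solution with a bounded nonnegative datum vanishing at infinity behaves like $e^{\kappa e^t}$ times a translate of one fixed Gaussian. After normalization the error is of order $e^{-t}$, which is optimal. It follows that the transition from decay to growth is sharp. Among all bounded data, with no condition on sign or decay, we characterize those that lead to this profile or its opposite, and prove that they form a dense open set. For nonnegative compactly supported data we obtain an equivalent of the solution which is uniform on the whole space, as well as eventual log-concavity. The proofs use the symmetries of the equation to produce $d+1$ solutions of a single linear problem.
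\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the {\it logarithmic heat equation}
\begin{equation}\label{eq}
\d_tu=\Delta u+u\ln|u|,\quad t>0,\ x\in\R^d;\qquad u_{\mid t=0}=u_0,
\end{equation}
where $d\ge1$ and $u$ is real-valued. The reaction term is negative on $(0,1)$ and positive on $(1,\infty)$, and the spatially constant solutions $A^{e^t}$ tend to zero if $0<A<1$ and to infinity if $A>1$. There is also a Gaussian steady state,
\begin{equation}\label{gausson}
G(x):=e^{d/2-|x|^2/4}.
\end{equation}

\medskip

Our aim is to find the shape of the solutions for large time. We show that the profile $G$ appears whether the solution grows, decays or does neither, and we determine exactly which bounded initial data lead to it.

\begin{remark}[Other normalizations]
If $u$ solves \eqref{eq} and $\lambda>0$, then $v(t,x)=u(2\lambda t,\sqrt{2\lambda}\,x)$ solves $\d_tv=\Delta v+\lambda v\ln(v^2)$. Our results therefore apply to this common form of the equation.
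\end{remark}

The logarithmic nonlinearity and the state \eqref{gausson} go back to the wave mechanics of Bia{\l}ynicki-Birula and Mycielski \cite{BM}. Among heat equations with a source, \eqref{eq} is distinguished by its large symmetry group, computed by Dorodnitsyn \cite{Do}. For positive solutions, $V=-2\nabla\ln u$ solves $\d_tV+V\cdot\nabla V=\Delta V+V$, a model for flame fronts \cite{BKS}. In bounded domains, classes of growing and decaying solutions were found in \cite{CLL,JYC}.

The closest earlier work is that of Alfaro and Carles \cite{AC17}, on nonnegative solutions in dimension one. They solve the Cauchy problem and compute the evolution of Gaussian data, which either decay, grow, or converge to $G$. For other data they give sufficient conditions for decay and for growth. In particular, small multiples of a compactly supported bump lead to decay and large multiples to growth. This leaves three questions. Is the transition sharp along every increasing family of data? What happens at the transition? What shape do the growing and the decaying solutions take? To our knowledge these questions have remained open, even for compactly supported data on the line.

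\medskip

For locally Lipschitz reaction terms and nonnegative data, the first two questions have a long history. We refer to \cite{Zl,DM,MP} in dimension one, and to \cite{FP,BJP,Po,MZ} in higher dimension, where the data are compactly supported or radially decreasing. Such assumptions prevent the solution from splitting into bumps that move apart. Restrepo \cite{Re} recently removed them for $H^1$ data in dimension $d\ge3$, for a class of $C^{1,\beta}$ nonlinearities, by a stability analysis of sums of ground states. These results do not cover \eqref{eq}, whose reaction term has derivative $-\infty$ at the origin. Nor do they address the profile of solutions away from the threshold.

Our approach uses neither energy nor moving planes. It rests on the fact that, for a positive solution, $u$ and the components of $xu+2\nabla u$ all solve the linear equation $\d_th=\Delta h+(\ln u)h$. We prove that these solutions become proportional, and the relation $xu+2\nabla u=\xi u$ characterizes the multiples of $G(\cdot-\xi)$. Asymptotic proportionality is a form of exponential separation, a theory developed on $\R^d$ by H\'uska and Pol\'a\v cik \cite{HP}. We establish it directly, adapting the proof of Harris' ergodic theorem by Hairer and Mattingly \cite{HM}.

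\medskip

All initial data below belong to $L^\infty(\R^d)$. We write $\|\cdot\|$ for the norm of this space and for the associated operator norm. Each such datum generates a unique global solution which is bounded on bounded time intervals. We call $u_0$ {\it localized} if
\[
\int_{|y-x|<1}|u_0(y)|\,dy\longrightarrow0\quad\text{as }|x|\to\infty.
\]
This is the case if $u_0$ tends to zero at infinity, however slowly, or if $u_0\in L^p$ for some $p<\infty$.

\medskip

Section~\ref{sec:results} presents the results, of which Theorem~\ref{th:profile} is the central one. The changes of unknown and the linear equation are introduced in Section~\ref{sec:algebra}, and used in Section~\ref{sec:proofs} to prove the results. Section~\ref{sec:summary} sums up. Basic facts on the Cauchy problem are proved in Appendix~\ref{sec:cauchy}.

\section{Main results}\label{sec:results}

Let $u$ solve \eqref{eq}, and write $u_\pm=\max(\pm u,0)$. For $t>0$, set
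\[
M_\pm(t):=\|u_\pm(t)\|,\qquad M_\infty(t):=\limsup_{|x|\to\infty}|u(t,x)|.
\]
We shall see in subsection~\ref{subsec:factor} that, for each $j\in\{+,-,\infty\}$, the function $e^{-t}\ln M_j(t)$ is nonincreasing. This defines three {\it growth rates},
\begin{equation}\label{rates}
\kappa_j(u_0):=\lim_{t\to\infty}e^{-t}\ln M_j(t)=\inf_{t>0}e^{-t}\ln M_j(t)\in[-\infty,\infty).
\end{equation}
They measure the positive part, the negative part and the tail of the solution. We single out the data for which one of the first two rates is strictly the largest:
\[
\cG_+:=\{u_0:\ \kappa_+(u_0)>\max(\kappa_-(u_0),\kappa_\infty(u_0))\},\qquad \cG_-:=-\cG_+.
\]
This condition involves only the leading order of the logarithm of the amplitude, yet it determines the shape of the solution.

\begin{theorem}[The universal profile]\label{th:profile}
Let $u_0\in L^\infty(\R^d)$.
\begin{itemize}
\item[$(i)$] If $u_0\in\cG_+$ and $\kappa=\kappa_+(u_0)$, then there are $\xi\in\R^d$ and $C>0$ such that
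\begin{equation}\label{main}
\sup_{x\in\R^d}\left|e^{-\kappa e^t}u(t,x)-G(x-\xi)\right|\le Ce^{-t},\quad\forall t>0.
\end{equation}
\item[$(ii)$] Conversely, if $\|u(t)/A(t)-G(\cdot-\xi(t))\|\to0$ as $t\to\infty$, for some functions $A(t)>0$ and $\xi(t)\in\R^d$, then $u_0\in\cG_+$.
\end{itemize}
\end{theorem}

Changing $u$ into $-u$ gives the corresponding statement for $\cG_-$. The next result shows that these two sets are large.

\begin{theorem}[Data leading to the Gaussian]\label{th:data}
The following statements hold.
\begin{itemize}
\item[$(i)$] Every localized $u_0\ge0$, $u_0\not\equiv0$, belongs to $\cG_+$.
\item[$(ii)$] The sets $\cG_+$ and $\cG_-$ are open in $L^\infty(\R^d)$, and their union is dense.
\item[$(iii)$] Let $\varphi\ge0$, $\varphi\not\equiv0$, be localized, and let $|u_0|\le C\varphi$ for some $C$. There is $\lambda_0\in\R$ such that $u_0+\lambda\varphi$ belongs to $\cG_+$ for all $\lambda>\lambda_0$, and to $\cG_-$ for all $\lambda<\lambda_0$.
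\end{itemize}
\end{theorem}

Thus a generic bounded datum, which may change sign and need not decay, ends up as a single Gaussian bump at a fixed location. For nonnegative data we write $\kappa$ instead of $\kappa_+$. The sign of this number decides the fate of the solution.

\begin{corollary}[Growth vs. decay]\label{cor:threshold}
Let $u_0\ge0$, $u_0\not\equiv0$, be localized. Then $\|u(t)\|\sim e^{d/2}e^{\kappa(u_0)e^t}$ as $t\to\infty$. The solution decays if $\kappa(u_0)<0$, grows if $\kappa(u_0)>0$, and converges uniformly to a translate of $G$ if $\kappa(u_0)=0$.

Moreover, let $(u_0^\lambda)$ be a family of such data, indexed by an interval and continuous in $L^p$ for some $p\in[1,\infty]$. Assume that $u_0^\lambda\le u_0^{\lambda'}$ and $u_0^\lambda\not\equiv u_0^{\lambda'}$ whenever $\lambda<\lambda'$. Then $\lambda\mapsto\kappa(u_0^\lambda)$ is continuous and strictly increasing. If both decay and growth occur in the family, exactly one value of $\lambda$ separates them.
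\end{corollary}

\begin{example}[Plateaux]\label{ex:plateau}
Let $u_0=A\mathbf 1_{B_L}$, where $A>1$ and $B_L=\{|x|<L\}$. There is a critical radius $L^*\in(0,\infty)$, with decay for $L<L^*$, growth for $L>L^*$, and convergence to $G$ for $L=L^*$. See subsection~\ref{subsec:threshold}.
\end{example}

\begin{example}[Perturbations of a constant]\label{ex:constant}
If $u_0\ge0$, $u_0-1\in L^1$ and $\int(u_0-1)>0$, then $u_0\in\cG_+$ and $\kappa(u_0)>0$, no matter how small the perturbation is. This is also checked in subsection~\ref{subsec:threshold}. In contrast, periodic data and odd data lie outside $\cG_+\cup\cG_-$, since they satisfy $\kappa_\infty=\max(\kappa_+,\kappa_-)$ and $\kappa_+=\kappa_-$ respectively.
\end{example}

\begin{example}[Optimality of the rate]
As computed in \cite{AC17} for $d=1$, the function $\exp(\beta(t)-a(t)|x|^2/4)$ solves \eqref{eq} when $\dot a=a-a^2$ and $\dot\beta=\beta-da/2$. If $a(0)>0$ and $a(0)\ne1$, then $a(t)-1\sim(1-1/a(0))e^{-t}$. Considering $u(t,x)/u(t,0)$, we see that the rate in \eqref{main} cannot be improved.
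\end{example}

Estimate \eqref{main} says little in the region where $G$ is small. For compactly supported data, we can describe the solution everywhere in terms of the function
\[
K(b):=\kappa\big(e^{b\cdot x}u_0\big),\quad b\in\R^d,
\]
which is a nonlinear analogue of $\ln\int e^{b\cdot x}u_0(x)\,dx$.

\begin{theorem}[Global asymptotics for compactly supported data]\label{th:compact}
Let $u_0\ge0$, $u_0\not\equiv0$, vanish outside $B_R$. Then $K$ is of class $C^1$, $|\nabla K|\le R$, and the center in \eqref{main} is $\xi=\nabla K(0)$. There are $T,C>0$, depending only on $d$ and $R$, such that for all $t\ge T$ and all $x\in\R^d$, with $b=x/(2(e^t-1))$,
\begin{equation}\label{global}
\left|\ln u(t,x)+\frac{|x|^2}{4(1-e^{-t})}-e^tK(b)-\frac d2+\frac{|\nabla K(b)|^2}{4}\right|\le Ce^{-t}
\end{equation}
and
\begin{equation}\label{hessian}
\left|\nabla^2\ln u(t,x)+\tfrac12\,{\rm Id}\right|\le Ce^{-t}.
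\end{equation}
\end{theorem}

In particular, after a time that depends only on $d$ and $R$, the solution is strongly log-concave on the whole space and has exactly one critical point.

\begin{remark}
Eventual log-concavity is known for the linear heat equation \cite{LV}; see \cite{LZ} for the Fisher--KPP equation. A universal Gaussian profile also appears in the defocusing logarithmic Schr\"odinger equation, as proved by Carles and Gallagher \cite{CG}. There the solution spreads and the profile is seen after a dilation, whereas here the width tends to a constant.
\end{remark}

\section{Algebraic tools}\label{sec:algebra}

Set $f(s)=s\ln|s|$, with $f(0)=0$, and let $\Gamma_t$ be the heat kernel. We first list the estimates that justify the computations of this section. They are proved in Appendix~\ref{sec:cauchy}. Sub- and supersolutions are classical for $t>0$, and take their initial values in $L^1_{\rm loc}$.

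\begin{lemma}\label{lem:basic}
Let $M\ge1$ and $t>0$.
\begin{itemize}
\item[$(i)$] If $u$ is a subsolution and $v$ a supersolution, with $|u|,|v|\le M$ on $(0,t]$, then
\begin{equation}\label{comp}
(u-v)_+(t)\le(eM)^t\,e^{t\Delta}(u_0-v_0)_+.
\end{equation}
\item[$(ii)$] If $u,v$ are solutions with $|u|,|v|\le M$ on $[t-\tau,t]$, where $0<\tau\le t$, then
\begin{equation}\label{grad}
|\nabla(u-v)(t)|\le|\nabla\Gamma_\tau|*|u-v|(t-\tau)+C_M\int_0^\tau|\nabla\Gamma_r|*|u-v|^{1/2}(t-r)\,dr.
\end{equation}
\item[$(iii)$] If $u_0\ge0$, the solution satisfies $u(t)\ge(e^{t\Delta}u_0)^{e^t}$. It is therefore positive and smooth for $t>0$, unless $u_0\equiv0$.
\item[$(iv)$] If $u,v$ are solutions with $u_0\le v_0$, then $(v-u)/2$ lies above the solution with datum $(v_0-u_0)/2$.
\end{itemize}
\end{lemma}

We use \eqref{grad} together with the bound $\int|\nabla\Gamma_r(y)|e^{|y|/2}dy\le Cr^{-1/2}$, valid for $r\le1$. Also, since $\mathbf 1_{B_R}\le e^{a(R-\omega\cdot x)}$ for every unit vector $\omega$ and every $a\ge0$,
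\begin{equation}\label{ball}
e^{t\Delta}\mathbf 1_{B_R}(x)\le e^{a^2t-a(|x|-R)},\quad\forall a\ge0.
\end{equation}

\subsection{Time-dependent factor}\label{subsec:factor}

If $u$ solves \eqref{eq} and $A>0$, then $A^{e^t}u$ is the solution with datum $Au_0$.

Let $0<s<t$. If $A>M_+(s)$, then \eqref{comp} gives $u(t)\le A^{e^{t-s}}$. If $A>M_\infty(s)$, then $(u(s)-A)_+$ has compact support, and \eqref{comp} gives $\limsup_{|x|\to\infty}u(t,x)\le A^{e^{t-s}}$. The same applies to $-u$. This proves the monotonicity used in \eqref{rates}. For each $j$, we have
\begin{equation}\label{scaling}
\kappa_j(Au_0)=\kappa_j(u_0)+\ln A,\qquad \kappa_j(u(T))=e^T\kappa_j(u_0).
\end{equation}
Hence $\cG_+$ is invariant under translations and under multiplication by positive constants, and $u(T)\in\cG_+$ if and only if $u_0\in\cG_+$.

Clearly $\kappa_\infty\le\max(\kappa_+,\kappa_-)$. By \eqref{comp}, $\kappa_+$ is a nondecreasing function of $u_0$, and $\kappa_-$ a nonincreasing one. Finally, if $u_0-v_0$ is localized, then $e^{t\Delta}|u_0-v_0|$ tends to zero at infinity, so \eqref{comp} yields
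\begin{equation}\label{tail}
\kappa_\infty(u_0)=\kappa_\infty(v_0).
\end{equation}
In particular $\kappa_\infty=-\infty$ for localized data.

\subsection{Exponential factor in space}\label{subsec:tilt}

Multiplying $u$ by the exponential of a linear function adds a linear potential to $\ln u$. In a heat equation, such a potential can be absorbed by a moving frame, thanks to the parabolic Avron--Herbst formula of \cite{AC14}. For \eqref{eq} this gives back one of the symmetries of \cite{Do}.

Indeed, if $u>0$, then $\phi=\ln u$ solves $\d_t\phi=\Delta\phi+|\nabla\phi|^2+\phi$. So does $\phi(t,x+y(t))+\beta(t)\cdot x+c(t)$, provided that $\dot y=2\beta$, $\dot\beta=\beta$ and $\dot c=c+|\beta|^2$. Therefore, for $b\in\R^d$,
\begin{equation}\label{tilt}
u_b(t,x):=u\big(t,x+2(e^t-1)b\big)\exp\big(e^tb\cdot x+|b|^2e^t(e^t-1)\big)
\end{equation}
satisfies the equation. If $u_0\ge0$ has compact support, then $u_b$ is bounded on bounded time intervals, by \eqref{comp} and \eqref{ball}. It is then the solution with datum $e^{b\cdot x}u_0$.

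\subsection{An associated linear equation}\label{subsec:linear}

Let $w$ be a positive solution of \eqref{eq}, smooth and bounded on $[s,t]\times\R^d$, and let
\[
Ph:=\d_th-\Delta h-(\ln w)h.
\]
We have $Pw=0$, $P(x_iw)=-2\d_iw$ and $P(\d_iw)=\d_iw$. Hence, componentwise,
\begin{equation}\label{key}
Pw=0,\qquad P(xw+2\nabla w)=0,\qquad P(e^{-t}\nabla w)=0.
\end{equation}

Let $(W_r)$ be a Brownian motion with generator $\Delta$, started at $0$. We define a positive bounded operator on $L^\infty$ by the Feynman--Kac formula
\begin{equation}\label{FK}
S_w(t,s)h(x):=\mathbb E\left[h(x+W_{t-s})\exp\int_0^{t-s}\ln w(t-r,x+W_r)\,dr\right].
\end{equation}
Suppose that $h$ is smooth and bounded on $[s,t]\times\R^d$, with $Ph\ge0$. By It\^o's formula, the process
\[
h(t-r,x+W_r)\exp\int_0^r\ln w(t-r',x+W_{r'})\,dr',\quad 0\le r\le t-s,
\]
is a bounded local supermartingale. Thus $h(t)\ge S_w(t,s)h(s)$, with equality if $Ph=0$. We apply this to $h=(1-e^{s-t})w+e^{s-t}$, for which $Ph=e^{s-t}(w-1-\ln w)\ge0$, and get
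\begin{equation}\label{lyap}
S_w(t,s)1\le(1-e^{s-t})\,w(t)+e^{s-t}.
\end{equation}
This inequality will play the part of the Lyapunov condition in Harris' theorem.

\section{Proofs of the large time results}\label{sec:proofs}

\subsection{A criterion for growth}\label{subsec:criterion}

Let $\gamma$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2}/d)$. Since $\Delta\sqrt{1+|x|^2}\le d$, we have $\Delta\gamma\ge-\gamma$. The first half of the next proof is Kaplan's test function argument \cite{Ka}.

\begin{lemma}\label{lem:growth}
Let $u_0\ge-1$. Then $\kappa_+(u_0)>0$ if and only if
\begin{equation}\label{criterion}
(\gamma*u(t))(x)>e^2\quad\text{for some }t\ge0,\ x\in\R^d,
\end{equation}
and in that case the inequality persists at all later times. If $\kappa_+(u_0)\le0$, then $|u|$ is bounded on $(0,\infty)\times\R^d$ by a constant depending only on $d$ and on an upper bound for $\|u_0\|$.
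\end{lemma}

\begin{proof}
By comparison, $u\ge-1$. Fix $x$ and set $y(t)=(\gamma*u(t))(x)$. If $y\ge1$, then
\[
f(s)\ge f(y)+f'(y)(s-y),\quad\forall s\ge-1.
\]
For $s\ge0$ this is convexity, and for $s\in[-1,0]$ the right hand side is negative while $f(s)\ge0$. Moreover $\Delta\gamma*u=\Delta\gamma*(u+1)\ge-\gamma*(u+1)$. Hence, as long as $y\ge1$,
\[
\dot y\ge y\ln y-y-1\ge y(\ln y-2).
\]
If $y(t_0)>e^2$, it follows that $\ln y(t)-2\ge e^{t-t_0}(\ln y(t_0)-2)$ for $t\ge t_0$, and $\kappa_+>0$.

Suppose now that \eqref{criterion} fails. Then $\gamma*u_+(t)\le e^2+1$, and since $\Gamma_{1/2}\le C\gamma$, we have $e^{\Delta/2}u_+(t)\le C$ for all $t$. Fix $T>1/2$ and let $N=\max(1,\sup_{(0,T]\times\R^d}u)$. Using \eqref{comp} with $v=0$ on $[t-1/2,t]$, we find $u(t)\le C'N^{1/2}$ for $1/2\le t\le T$. For $t\le1/2$ we have $u(t)\le\max(1,\|u_0\|)^2$. Thus $N\le\max(1,\|u_0\|,C')^2$ for every $T$, and $\kappa_+\le0$.
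\end{proof}

If $u_0\ge0$ and $u_0\not\equiv0$, a large multiple of $u_0$ satisfies \eqref{criterion} with $t=0$. By \eqref{scaling},
\begin{equation}\label{finite}
\kappa(u_0)>-\infty.
\end{equation}

\subsection{Data leading to the Gaussian}\label{subsec:data}

We prove Theorem~\ref{th:data}. Part $(i)$ follows from \eqref{finite}, because $\kappa_-=\kappa_\infty=-\infty$ in this case.

Let us show that $\cG_+$ is open. Given $u_0\in\cG_+$, we may assume by \eqref{scaling} that $\max(\kappa_-,\kappa_\infty)<0<\kappa_+$. For large $T$ we then have $M_-(T)<1$ and $M_\infty(T)<1$. By Lemma~\ref{lem:growth}, after increasing $T$, we also have $(\gamma*u(T))(x)>e^2$ for some $x$. By \eqref{comp}, these three inequalities remain true for data close to $u_0$ in $L^\infty$. They imply in turn $\max(\kappa_-,\kappa_\infty)<0<\kappa_+$.

The rest relies on the following lemma, which is in the spirit of generic convergence for monotone systems \cite{Hi}.

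\begin{lemma}\label{lem:line}
Let $\varphi\in L^\infty$, $\varphi\ge0$, $\varphi\not\equiv0$, and $|u_0|\le C\varphi$. Then the equality $\kappa_+(u_0+\lambda\varphi)=\kappa_-(u_0+\lambda\varphi)$ holds for at most one $\lambda\in\R$.
\end{lemma}

\begin{proof}
Suppose it holds for $v_0=u_0+\lambda\varphi$ and $\tilde v_0=u_0+\tilde\lambda\varphi$, with $\lambda<\tilde\lambda$. Then
\[
\kappa_+(v_0)\le\kappa_+(\tilde v_0)=\kappa_-(\tilde v_0)\le\kappa_-(v_0)=\kappa_+(v_0),
\]
so the four rates have a common value $k$. For small $\delta>0$ we have $\tilde v_0\ge(1+\delta)v_0$. Hence $k\ge k+\ln(1+\delta)$, that is, $k=-\infty$. But $(\tilde v-v)/2\le\max(\tilde v_+,v_-)$, so Lemma~\ref{lem:basic}~$(iv)$ and \eqref{finite} give $k\ge\kappa((\tilde v_0-v_0)/2)>-\infty$, a contradiction.
\end{proof}

In the setting of $(iii)$, all the data $u_0+\lambda\varphi$ have $\kappa_\infty=-\infty$. So at most one of them lies outside $\cG_+\cup\cG_-$. By $(i)$, they belong to $\cG_+$ for large $\lambda$ and to $\cG_-$ for large $-\lambda$. The two sets being open and disjoint, $(iii)$ follows by connectedness.

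It remains to prove density. By Lemma~\ref{lem:line} with $\varphi=1$, it is enough to approximate a datum $u_0$ with $\kappa_+\ne\kappa_-$. By symmetry and \eqref{scaling}, we may assume $\kappa_-(u_0)<\kappa_+(u_0)=0$. For $\delta>0$ and $R\in(0,\infty]$, let $v^R$ be the solution with datum
\[
v_0^R=u_0+\delta|u_0|\mathbf 1_{B_R}.
\]
For finite $R$ we have $\kappa_-(v_0^R)<0$ and, by \eqref{tail}, $\kappa_\infty(v_0^R)=\kappa_\infty(u_0)\le0$. Choose $T$ such that $u(T)\ge-1$, so that $v^R(T)\ge-1$ for every $R$. Since $v_0^\infty\ge(1+\delta)u_0$, we have $\kappa_+(v_0^\infty)>0$, and $v^\infty$ satisfies \eqref{criterion} at some time $t\ge T$. By \eqref{comp}, $v^R(t)\to v^\infty(t)$ pointwise and boundedly as $R\to\infty$. For large $R$, the solution $v^R$ therefore satisfies \eqref{criterion} too, and $v_0^R\in\cG_+$. As $\|v_0^R-u_0\|\le\delta\|u_0\|$, the proof is complete. \qed

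\subsection{Convergence to the Gaussian}\label{subsec:convergence}

We first treat normalized solutions. The uniformity of the constants will matter in subsection~\ref{subsec:compact}.

\begin{proposition}\label{prop:core}
Let $M\ge1$, $0<m<1$ and $R>0$. Let $u$ be a solution of \eqref{eq} such that
\begin{gather*}
|u(t,x)|\le M\quad\text{and}\quad\sup_{y}u(t,y)\ge1,\qquad\forall t>0,\ x\in\R^d,\\
u_0\ge-m\ \text{ on }\R^d,\qquad u_0\le m\ \text{ outside }B_R.
\end{gather*}
Then there is $\xi\in\R^d$ such that $|\xi|\le C$ and $\|u(t)-G(\cdot-\xi)\|\le Ce^{-t}$ for all $t>0$, where $C$ depends only on $d,M,m,R$.
\end{proposition}

\begin{proof}
All positive constants below depend only on $d,M,m,R$. We work with integers $n\ge n_0$, where $n_0$ depends on the same quantities and is increased finitely many times. We write $\eps_n$ for bounds of the form $C\exp(-ce^n)$.

\smallskip
\noindent{\it Step 1: replacing $u$ by positive solutions.}
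Comparing $u$ with $\pm m^{e^t}$ through \eqref{comp}, and using \eqref{ball}, we get
\[
-m^{e^t}\le u(t,x)\le m^{e^t}+M(eM)^te^{t+R-|x|}.
\]
Let $w_n$ be the solution on $[n-1,n+2]$ such that $w_n(n-1)=u_+(n-1)\mathbf 1_{\{|x|<e^n\}}$. The above bounds give $\|w_n(n-1)-u(n-1)\|\le\eps_n$. In particular $w_n$ is nontrivial, hence positive and smooth for $t>n-1$. Moreover $w_n\le M^{e^3}$. By \eqref{comp} and \eqref{ball},
\begin{equation}\label{close}
\|w_n(t)-u(t)\|\le\eps_n,\qquad w_n(t,x)\le C\min(1,e^{e^n-|x|}),\qquad t\in[n-1,n+2].
\end{equation}
Then \eqref{grad} with $\tau=1$ gives, for $t\in[n,n+2]$,
\begin{equation}\label{close-grad}
\|\nabla w_n(t)-\nabla u(t)\|\le\eps_n,\qquad\|\nabla w_n(t)\|\le C.
\end{equation}

Set
\[
p_n:=w_n(n),\quad q_n:=w_n(n+1),\quad z_n:=xp_n+2\nabla p_n,\quad S_n:=S_{w_n}(n+1,n).
\]
For each $n$, the function $xw_n+2\nabla w_n$ is bounded by $Ce^n$ on $[n,n+1]\times\R^d$. By \eqref{key} and \eqref{lyap},
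\begin{equation}\label{Sn}
S_np_n=q_n,\qquad S_nz_n=xq_n+2\nabla q_n,\qquad S_n1\le(1-e^{-1})q_n+e^{-1}.
\end{equation}
Both $q_n$ and $p_{n+1}$ are within $\eps_n$ of $u(n+1)$ in $C^1$ norm. We also have $|x||q_n-p_{n+1}|\le\eps_n$: use the first bound in \eqref{close} for $|x|\le e^{n+2}$, and the second one, which gives $q_n+p_{n+1}\le Ce^{-|x|/2}$, for $|x|>e^{n+2}$. Thus
\begin{equation}\label{jump}
\|q_n-p_{n+1}\|+\|S_nz_n-z_{n+1}\|\le\eps_n.
\end{equation}

\smallskip
\noindent{\it Step 2: confinement.}
We claim that $\|z_n\|\le C$. Suppose that $|z_n|\le\alpha_np_n+\beta_n$ with $\alpha_n,\beta_n\ge0$; at $n=n_0$ we take $\alpha_{n_0}=0$ and $\beta_{n_0}=\|z_{n_0}\|$. By \eqref{Sn}, \eqref{jump} and the positivity of $S_n$, the same holds at rank $n+1$ with
\[
\alpha_{n+1}=\alpha_n+(1-e^{-1})\beta_n,\qquad\beta_{n+1}=e^{-1}\beta_n+(1+\alpha_{n+1})\eps_n.
\]
Hence $1+\alpha_{n+1}+\beta_{n+1}\le(1+\eps_n)(1+\alpha_n+\beta_n)$. Since $\sum\eps_n<\infty$, the claim follows.

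With \eqref{close-grad}, the claim gives $|x|p_n\le C$. We can therefore fix $\rho$ such that
\begin{equation}\label{outside}
p_n\le\tfrac1{16}\quad\text{and}\quad q_n\le\tfrac1{16}\qquad\text{outside }B_\rho.
\end{equation}
Since $\sup u(n)\ge1$, there is a point $x_n$ with $p_n(x_n)\ge1/2$. By \eqref{close-grad}, $p_n\ge1/4$ on a ball of fixed radius around $x_n$, which is necessarily contained in $B_\rho$. So
\begin{equation}\label{mass}
\int_{B_\rho}p_n\ge c.
\end{equation}
By \eqref{mass} at rank $n-1$ and Lemma~\ref{lem:basic}~$(iii)$, $w_{n-1}$ is bounded below by a positive constant on $[n,n+1]\times B_{\rho+1}$. By \eqref{close}, so is $w_n$. In \eqref{FK}, keep only the paths that stay in $B_{\rho+1}$. The Dirichlet heat kernel of this ball at time $1$ has a positive lower bound on $B_\rho\times B_\rho$, and we obtain
\begin{equation}\label{minor}
S_ng\ge c\int_{B_\rho}g\quad\text{on }B_\rho,\qquad\text{for every bounded }g\ge0.
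\end{equation}

\smallskip
\noindent{\it Step 3: contraction.}
Let $c_1$ be the product of the constants in \eqref{mass} and \eqref{minor}. Fix $\sigma\in(0,1/4]$ such that $4\sigma\|q_n\|\le c_1$ for all $n$. We claim that, for any real function $h$,
\begin{equation}\label{contraction}
|h|\le p_n+\sigma\quad\Longrightarrow\quad|S_nh-2\iota\sigma q_n|\le(1-\sigma)(q_n+\sigma)\ \text{ for some }\iota\in\{\pm1\}.
\end{equation}
Changing $h$ into $-h$ if needed, assume that $\int_{B_\rho}h\ge0$. The function $g=p_n+\sigma+h$ is nonnegative, and $S_ng\ge c_1$ on $B_\rho$. In view of \eqref{outside}, it follows that $S_ng\ge4\sigma q_n-\sigma/4$ on all of $\R^d$. On the other hand, \eqref{Sn} gives $S_n(p_n+\sigma)\le(1+\sigma)q_n+\sigma/e$. Therefore
\[
-(1-\sigma)q_n-\sigma\left(\frac14+\frac1e\right)\le S_nh-2\sigma q_n\le(1-\sigma)q_n+\frac\sigma e.
\]
Since $1/4+1/e<3/4\le1-\sigma$, this proves \eqref{contraction}.

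Fix a component $z_n^i$ of $z_n$. We construct $a_n\in\R$ and $N_n>0$ such that
\begin{equation}\label{induction}
|z_n^i-a_np_n|\le N_n(p_n+\sigma),
\end{equation}
starting from $a_{n_0}=0$ and $N_{n_0}=C/\sigma$. By \eqref{contraction} and \eqref{jump}, we may take
\[
a_{n+1}=a_n\pm2\sigma N_n,\qquad N_{n+1}=(1-\sigma)N_n+\sigma^{-1}\eps_n(1+|a_{n+1}|+N_n).
\]
Evaluating \eqref{induction} at $x_n$ gives $|a_n|\le C(1+N_n)$. Thus $N_{n+1}\le(1-\sigma+\eps_n)N_n+\eps_n$. So $N_n$ decays geometrically, and $a_n$ converges geometrically to a limit $\xi_i$ with $|\xi_i|\le C$.

We move the origin to the point $\xi=(\xi_1,\dots,\xi_d)$. This replaces $z_n$ by $z_n-\xi p_n$, and preserves \eqref{Sn} and \eqref{jump}. We have then shown that
\begin{equation}\label{decay}
\|z_n\|\le Ce^{-\nu n}
\end{equation}
holds for some exponent $\nu=\mu\in(0,1)$.

\smallskip
\noindent{\it Step 4: from $z_n$ back to $u$.}
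We show that \eqref{decay}, for a given $\nu\in(0,1]$, implies
\begin{equation}\label{decay-u}
\|u(t)-G\|\le Ce^{-\nu t},\quad\forall t>0.
\end{equation}
We have $\nabla(p_n/G)=z_n/(2G)$. Integrating along rays and setting $A_n=p_n(0)/G(0)$, we get
\[
|p_n(x)-A_nG(x)|\le\frac{\|z_n\|}2\,e^{-|x|^2/4}\int_0^{|x|}e^{r^2/4}dr\le Ce^{-\nu n}.
\]
Since $1/2\le\|p_n\|\le C$, the sequence $\ln A_n$ is bounded. By \eqref{close} and \eqref{comp},
\begin{equation}\label{amplitude}
\big\|u(t)-A_n^{e^{t-n}}G\big\|\le Ce^{-\nu n},\quad t\in[n,n+1].
\end{equation}
At $t=n+1$ and $x=0$, this gives $|\ln A_{n+1}-e\ln A_n|\le Ce^{-\nu n}$. As $\ln A_n$ is bounded, we can solve this recursion backward, and find
\[
|\ln A_n|\le C\sum_{k\ge n}e^{n-k-1}e^{-\nu k}\le Ce^{-\nu n}.
\]
Now \eqref{amplitude} yields \eqref{decay-u} for $t\ge n_0$. For $t\le n_0$ it follows from $|u|\le M$.

\smallskip
\noindent{\it Step 5: the optimal rate.}
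Let $S_*:=S_G(1,0)$. We first check that, for some $\theta>0$,
\begin{equation}\label{operators}
\|S_n-S_*\|\le Ce^{-\theta n}.
\end{equation}
By \eqref{close} and \eqref{decay-u}, $\|w_n(t)-G\|\le Ce^{-\mu n}$ on $[n,n+1]$. The exponential weights in \eqref{FK} for $w_n$ and for $G$ are both bounded by $C$. Put $\ell=\sqrt{2\mu n}$ and distinguish three kinds of paths $(x+W_r)_{0\le r\le1}$.
\begin{itemize}
\item If the path stays in $B_\ell$, where $G\ge e^{-\mu n/2}$, then $|\ln w_n-\ln G|\le Ce^{-\mu n/2}$ along it. The two weights differ by at most $Ce^{-\mu n/2}$.
\item If it stays outside $B_{\ell/2}$, then $w_n$ and $G$ are at most $Ce^{-\mu n/8}$ along it, and so are both weights.
\item In the remaining case $\sup_{r\le1}|W_r|\ge\ell/4$, an event of probability at most $Ce^{-c\ell^2}$.
\end{itemize}
This proves \eqref{operators}.

Now $S_*=e^H$, where $H=\Delta+d/2-|x|^2/4$. This operator has eigenvalues $0,-1,-2,\dots$ in $L^2$, and its kernel is spanned by $G$. Let $\Pi h=G\int hG/\int G^2$. By Mehler's formula, $S_*$ maps $L^\infty$ to $L^2$ and $L^2$ to $L^\infty$. Hence, on $L^\infty$,
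\[
\Pi S_*=S_*\Pi=\Pi,\qquad\|S_*^k(1-\Pi)\|\le Ce^{-k},\quad\forall k\ge0.
\]
Assume \eqref{decay} for some $\nu\in(0,1)$, and write $z_{n+1}=S_*z_n+r_n$. By \eqref{jump} and \eqref{operators}, $\|r_n\|\le Ce^{-(\nu+\theta)n}$. Since $\Pi z_n\to0$,
\[
z_n=S_*^{n-n_0}(1-\Pi)z_{n_0}+\sum_{k=n_0}^{n-1}S_*^{n-1-k}(1-\Pi)r_k-\sum_{k\ge n}\Pi r_k.
\]
Thus $\|z_n\|\le Ce^{-n}$ if $\nu+\theta>1$, and $\|z_n\|\le Cne^{-(\nu+\theta)n}$ otherwise. In both cases \eqref{decay} holds with $\nu$ replaced by $\min(1,\nu+\theta/2)$. After finitely many iterations we reach $\nu=1$, and Step~4 concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
Let $u_0\in\cG_+$. Replacing $u$ by $e^{-\kappa e^t}u$, we may assume $\kappa_+=0$. By \eqref{rates}, $M_+(t)\ge1$ for all $t>0$, while $M_-(T)<1$ and $M_\infty(T)<1$ for some $T>0$. By Lemma~\ref{lem:growth}, $u$ is bounded. Proposition~\ref{prop:core} then applies to $u(T+\cdot)$ and gives $(i)$.

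For $(ii)$, recall that $\cG_+$ is open, contains $G$, and is invariant under translations. Hence $u(T)/A(T)\in\cG_+$ for large $T$, and $u_0\in\cG_+$ by \eqref{scaling}.
\end{proof}

\subsection{Sharpness of the threshold}\label{subsec:threshold}

We prove Corollary~\ref{cor:threshold}. Its first part is contained in Theorems~\ref{th:profile} and~\ref{th:data}.

The family $(u_0^\lambda)$ is locally bounded in $L^\infty$, by monotonicity. By \eqref{comp}, the map $\lambda\mapsto u^\lambda(t)$ is then continuous in $L^\infty$ for each $t>0$. The condition $\kappa<0$ means that $M_+(t)<1$ for some $t>0$, and the condition $\kappa>0$ means that \eqref{criterion} holds for some $t>0$. Both are open in $\lambda$. Applying this to the families $(Au_0^\lambda)$, $A>0$, we see that $\kappa(u_0^\lambda)$ is continuous.

Suppose that two distinct members $u_0\le v_0$ of the family have the same rate. We normalize this rate to $0$. Then $u$ and $v$ are bounded and, after a translation, $u(t)\to G$ uniformly. By Lemma~\ref{lem:basic}~$(iii)$ and $(iv)$, $h=v-u$ is positive for $t>0$. By convexity of $f$ on $[0,\infty)$,
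\[
\d_th-\Delta h\ge(1+\ln u)h.
\]
On the ball $D=\{G>1/4\}$ we have $1+\ln u\ge3/4+\ln G$ for large $t$. The function $\psi=G-1/4$ is positive in $D$, vanishes on $\d D$, and satisfies
\[
\Delta\psi+(\ln G)\psi=-\tfrac14\ln G\ge-\tfrac14\psi.
\]
So $e^{t/2}\psi$ is a subsolution in $D$ for large $t$, and the maximum principle gives $h\ge\delta e^{t/2}\psi$ there for some $\delta>0$. This contradicts the boundedness of $v$. \qed

\medskip

We can now justify the examples. In Example~\ref{ex:plateau}, \eqref{comp} gives $M_+(1)<1$ for small $L$. As $L\to\infty$, it shows that $u(t)\to A^{e^t}$ pointwise and boundedly for each $t$, so \eqref{criterion} holds for large $L$. Corollary~\ref{cor:threshold} applies with $p=1$, and $\xi=0$ by symmetry.

In Example~\ref{ex:constant}, $\kappa_-=-\infty$, and $\kappa_\infty=0$ by \eqref{tail}. Since $f(s)\ge s-1$ for $s\ge0$, we have $u(t)-1\ge e^te^{t\Delta}(u_0-1)$. Thus $u(t,0)\ge ct^{-d/2}e^t$ for large $t$, and $\kappa_+>0$ by Lemma~\ref{lem:growth}.

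\subsection{Compactly supported data}\label{subsec:compact}

To prove Theorem~\ref{th:compact}, we establish estimates at $x=0$ which are uniform over all nonnegative data supported in $B_R$. We then transport them to every $x$ by \eqref{tilt}.

We begin with the inequality
\begin{equation}\label{support}
\big|x+2(1-e^{-t})\nabla\ln u(t,x)\big|\le R,\quad\forall t>0,\ x\in\R^d.
\end{equation}
For a unit vector $\omega$, let $h=Ru-\omega\cdot(xu+2(1-e^{-t})\nabla u)$. This function is bounded on $[s,t]\times\R^d$ for $0<s<t$, so $h(t)=S_u(t,s)h(s)$ by \eqref{key}. For $s\le1$, estimates \eqref{comp}, \eqref{grad} and \eqref{ball} give
\[
u(s,x)\le C_0e^{-(|x|-R)_+^2/(4s)},\qquad\|\nabla u(s)\|\le C_0s^{-1/2},
\]
where $C_0$ depends on $u_0$. Hence $h(s)\ge-(|x|-R)_+u-2s|\nabla u|\ge-3C_0\sqrt s$. By \eqref{lyap}, $\|S_u(t,s)\|$ stays bounded as $s\to0$. So $h(t)\ge0$, which is \eqref{support}.

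From now on, constants depend only on $d$ and $R$. Suppose first that $\kappa(u_0)=0$. Integrating \eqref{support} at $t=1$ gives
\[
u(1,0)\,g_-\le u(1)\le u(1,0)\,g_+,\qquad g_\pm(x):=\exp\frac{-|x|^2\pm2R|x|}{4(1-e^{-1})}.
\]
Therefore $\ln u(1,0)+\kappa(g_-)\le\kappa(u(1))=0$, and \eqref{finite} yields $u(1)\le Cg_+$. By Lemma~\ref{lem:growth}, $u\le C$ for $t\ge1$. Thus Proposition~\ref{prop:core} applies to $u(1+\cdot)$, with $m=1/2$ and the other parameters depending only on $d$ and $R$. It gives $|\xi|\le C$ and $\|u(t)-G(\cdot-\xi)\|\le Ce^{-t}$ for $t>1$.

For $t\ge T(d,R)$, the functions $u$ and $G(\cdot-\xi)$ then take their values in a fixed compact subset of $(0,\infty)$ on $[t-1,t]\times B_1$. Their difference solves there a linear heat equation whose potential is bounded in a H\"older norm. By interior Schauder estimates, its space derivatives of order at most two are $O(e^{-t})$ at $(t,0)$. Undoing the normalization of $\kappa$, we obtain
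\begin{equation}\label{origin}
\begin{aligned}
\ln u(t,0)&=\kappa(u_0)e^t+\frac d2-\frac{|\xi|^2}4+O(e^{-t}),\\
\nabla\ln u(t,0)&=\frac\xi2+O(e^{-t}),\qquad\nabla^2\ln u(t,0)=-\frac12\,{\rm Id}+O(e^{-t}).
\end{aligned}
\end{equation}

The data $e^{b\cdot x}u_0$ also vanish outside $B_R$. Hence \eqref{origin} holds for $u_b$, uniformly in $b\in\R^d$, with rate $K(b)$ and some center $\xi(b)$. For $x=2(e^t-1)b$, formula \eqref{tilt} gives
\begin{equation}\label{transfer}
\ln u_b(t,0)=\ln u(t,x)+\frac{|x|^2}{4(1-e^{-t})},\qquad\nabla^2\ln u_b(t,0)=\nabla^2\ln u(t,x).
\end{equation}
This proves \eqref{hessian}. Next, the smooth functions $K_t(b):=e^{-t}\ln u_b(t,0)$ converge uniformly to $K$ as $t\to\infty$. By \eqref{tilt} again,
\[
\nabla K_t(b)=x+2(1-e^{-t})\nabla\ln u(t,x)=2(1-e^{-t})\nabla\ln u_b(t,0).
\]
These gradients are bounded by $R$ in view of \eqref{support}, and converge uniformly to $\xi(b)$ in view of \eqref{origin}. So $K$ is $C^1$, with $\nabla K(b)=\xi(b)$ and $|\nabla K|\le R$. Finally, \eqref{origin} and \eqref{transfer} give \eqref{global}. \qed

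\section{Summary}\label{sec:summary}

Solutions of the logarithmic heat equation can differ enormously in size, yet almost all of them, in the topological sense, acquire the same shape. Up to a normalized error of order $e^{-t}$, such a solution retains only a sign, a growth rate $\kappa$ and a position $\xi$ from its initial datum. For nonnegative localized data there is no exception. Decay, convergence to the Gaussian steady state and growth then correspond to $\kappa<0$, $\kappa=0$ and $\kappa>0$, and the transition is sharp.

Convergence to a Gaussian profile fails exactly when neither the positive part nor the negative part of the solution has a rate strictly larger than the other two rates. The corresponding data form a closed nowhere dense set, which contains the odd and the periodic functions. We have not classified the dynamics on this set.

\appendix

\section{The Cauchy problem for bounded data}\label{sec:cauchy}

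For regular nonnegative data on the line, well-posedness is obtained in \cite{AC17} from two properties of $f$: it is H\"older continuous, and it satisfies a one-sided Lipschitz bound. The same properties suffice here. Since $f'(s)=1+\ln|s|$, we have, for $M\ge1$ and $-M\le s\le s'\le M$,
\begin{equation}\label{f}
f(s')-f(s)\le(1+\ln M)(s'-s),\qquad|f(s')-f(s)|\le C_M|s'-s|^{1/2}.
\end{equation}

To construct a solution, let $f_k(s)=s\ln(|s|+1/k)$ for $k\ge1$. This function is $C^1$, satisfies $|f_k-f|\le1/k$, and $f_k'\le1+\ln(M+1)$ on $[-M,M]$. The solution $u_k$ of $\d_tu_k=\Delta u_k+f_k(u_k)$ with datum $u_0$ is global, because $|u_k(t)|\le(1+\|u_0\|)^{e^t}-1$ by comparison. The maximum principle gives $\|u_k(t)-u_l(t)\|\le C_T(1/k+1/l)$ for $t\le T$. Hence $u_k$ converges to a function $u$, bounded on bounded time intervals, such that
\begin{equation}\label{duhamel}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-r)\Delta}f(u(r))\,dr.
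\end{equation}
For $t>0$, the function $u$ is locally H\"older continuous, and so is $f(u)$ by \eqref{f}. Thus $u$ is a classical solution, smooth wherever it does not vanish. Uniqueness follows from \eqref{comp}.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
$(i)$ By \eqref{f}, $h=u-v$ satisfies $\d_th-\Delta h\le(1+\ln M)h$ where $h>0$. By Kato's inequality, $(eM)^{-t}h_+$ is a bounded weak subsolution of the heat equation. This gives \eqref{comp}.

$(ii)$ Write \eqref{duhamel} for $u$ and $v$ on $[t-\tau,t]$, take the gradient of the difference, and use \eqref{f}.

$(iii)$ Assume $u_0\not\equiv0$, and let $h=e^{t\Delta}u_0$, $q=e^t$. Then
\[
\d_t(h^q)-\Delta(h^q)-f(h^q)=-q(q-1)h^{q-2}|\nabla h|^2\le0,
\]
and $h^q$ has initial value $u_0$. We conclude by $(i)$.

$(iv)$ By $(i)$, $h=(v-u)/2$ is nonnegative. The function $f'$ is even and increases with $|s|$. Among intervals of length $2h$, its integral is therefore smallest on $[-h,h]$. So $f(v)-f(u)\ge2f(h)$, and $h$ is a supersolution. We conclude by $(i)$ again.
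\end{proof}

\end{document}
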